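\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{ex}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{Step}{Step}
\newtheorem{ntt}{Notation}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tST}{\widetilde{\rm ST}}
\newcommand{\oST}{\overline{\rm ST}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Semistable reduction by a slice]
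{Higher $\Theta$-semistable reduction by a transversal slice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Odaka's semistable reduction theorem for higher
$\Theta$-strata of quotient stacks. Hensel's lemma moves the given family
into a slice, and the modification is then read off from a Newton polygon.
No local structure theorem for stacks is used, nor any blow-up or
contraction, nor the rank one case. We also extend the canonicity statement
from tori to all affine groups, and we determine the directions in which the
modification can be made to follow the canonical filtration.
\end{abstract}

\section{Introduction}

In geometric invariant theory, an unstable point comes with a preferred
one-parameter subgroup, and one tries to improve a family with unstable
special member by rescaling along that subgroup. Take for instance a cubic
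\[
z^3+a_1z^2+a_2z+a_3,\qquad a_i\in t\,k[[t]],
\]
which has a triple root at $t=0$ but not generically. Substitute
$t^\epsilon z$ for $z$ and divide by $t^{3\epsilon}$, where
$\epsilon=\min_i v(a_i)/i$. The new limit differs from $z^3$, but it may be
$(z+1)^3$, which is no better. The classical remedy is to complete the cube
first, so that $a_1=0$. Then the new limit has no $z^2$-term, and so it
cannot have a triple root.

Following Langton \cite{Lan}, Alper, Halpern-Leistner and Heinloth
\cite[\S 6]{AHLH} proved that such an improvement exists for any
$\Theta$-stratum in the sense of \cite{HL}. For quotient stacks, Odaka
\cite[Theorem 3.5, Corollary 3.7]{Od} extended this to \emph{higher}
$\Theta$-strata, where $\Theta=[\A^1/\G_m]$ is replaced by the quotient
stack of an affine toric variety. A second approach, which reduces to
\cite{AHLH}, is in \cite[\S 7.3]{BHLINK}. We show here that the argument for
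cubics already proves Odaka's theorem. Its simplest form is the following;
the full statement is Theorem \ref{main}.

\begin{Thm}[cf.\ Corollary \ref{red}]\label{intro}
Let $k$ be an algebraically closed field of characteristic $0$. Let
$\cM=[H/G]$, where $G$ is an affine algebraic group acting on a finite type
$k$-scheme $H$, and let $\cZ^+$ be a higher $\Theta$-stratum of $\cM$.
Suppose that $f\colon\Spec k[[t]]\to\cM$ sends the closed point, but not the
generic point, into $\cZ^+$. Then for some $d\ge1$ there is a morphism
$\Spec k[[t^{1/d}]]\to\cM$ which is generically isomorphic to $f$ and sends
the closed point outside $\cZ^+$.
\end{Thm}

The analogue of $a_1=0$ is a slice transversal to the non-attracted
directions of a single orbit, that of the limit $x_0$ of the special member
under its canonical filtration. The slice works because of one observation
(Lemma \ref{cancel}): a point of the stratum which the torus repels from
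$x_0$ is isomorphic to $x_0$. To see this, we run the repelling flow
backwards and the canonical filtration forwards at the same time, so that the
two cocharacters cancel.

Three comments on the statement are needed. Firstly, we prove the existence
assertion \cite[Theorem 3.5 (i)]{Od} as it is stated there, for every
irrational direction $\xi$, and without extending the valuation ring.

Secondly, the canonicity assertion \cite[Theorem 3.5 (ii)]{Od} has to be read
for modifications which follow the canonical filtration. These are the ones
compared in the proof in \emph{loc.\ cit.}, and uniqueness fails without such
a condition (Remark \ref{reading}). We call them \emph{adapted}, and prove
their canonicity for every $G$, not only for tori.

Thirdly, adapted modifications which leave the stratum exist exactly for
$\xi$ outside a proper subcone $C$. This restriction is empty in rank one,
and whenever the stratum survives shrinking of its cone. It is not empty in
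general (Example \ref{mixed}).

Earlier proofs, and the ideas borrowed from them, are discussed at the end of
the paper.

\section{Generalities on filtrations}

\subsection{Presentations}

\begin{ntt}
We keep $k,H,G,\cM$ as in Theorem \ref{intro}. We do not assume that $H$ is
separated or reduced, nor that $G$ is reductive or connected. The identity
component of $G$ is $G^0$.

Let $N$ be a lattice of rank $r\geq 1$ with dual $M$, and let
$T=N\otimes\G_m$. A function $a$ on a $T$-scheme has \emph{weight} $u\in M$
if $a(ty)=\chi^u(t)a(y)$. The letters $\tau,\sigma$ denote strictly convex
rational polyhedral cones of dimension $r$ in $N_\R$. We write
$U_\tau=\Spec k[\tau^\vee\cap M]$, with fixed point $p_\tau$, and
$\Theta_\tau=[U_\tau/T]$. For $\lambda\colon T\to G$ and $\eta\in N$ we put
$\lambda_\eta=\lambda\circ\eta\colon\G_m\to G$.

A vector $\xi\in N_\R$ is \emph{irrational} if $\pr{u}{\xi}\ne0$ for all
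$0\neq u\in M$. For $r=1$ this just means $\xi\neq0$. Such a vector is
interior to every $\sigma$ containing it. By regular subdivision, it lies in
arbitrarily small regular cones.
\end{ntt}

Let $Y$ be a $T$-scheme. A homomorphism $\rho\colon T\to G$ and a
$\rho$-equivariant morphism $\psi\colon Y\to H$ define a morphism
$[Y/T]\to\cM$. A \emph{presentation} of $F\colon[Y/T]\to\cM$ is an
isomorphism of $F$ with a morphism of this form. Every morphism $BT\to\cM$
has one, because $k$ is algebraically closed. The following fact is standard
(cf.\ \cite[Lemma 1.6]{Hei}, \cite[Theorem 1.4.8]{HL}).

\begin{lem}\label{present}
Let $B$ be an $M$-graded $k$-algebra, and $J$ a homogeneous ideal such that
$B_u=\varprojlim_i(B/J^i)_u$ for all $u\in M$. Let
$F\colon[\Spec B/T]\to\cM$ be a morphism. Then any presentation of $F$ over
$B/J$ extends to a presentation over $B$, with the same $\rho$.
\end{lem}

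\begin{proof}
The morphism $F$ gives a $T$-equivariant $G$-torsor $E\to\Spec B$, which is
smooth and affine. Twist the $T$-action on $E$ by $\rho$. A presentation with
homomorphism $\rho$ is then an equivariant section, i.e., a graded
$B$-algebra map $\cO(E)\to B$.

By smoothness, a graded $B$-algebra map $\cO(E)\to B/J^i$ lifts to a
$B$-algebra map to $B/J^{i+1}$. For each homogeneous $a\in\cO(E)$, discard
the components of its image whose degree differs from $\deg a$. These lie in
the square-zero ideal $J^i/J^{i+1}$, so the result is again a $B$-algebra
map, and it is a graded lift. Now pass to the limit in each degree.
\end{proof}

The hypothesis holds for $B=k[\tau^\vee\cap M]$ and the ideal $J$ of
$p_\tau$, since $\dim B_u\le1$ and $\bigcap_i J^i=0$.

\subsection{Higher $\Theta$-strata}

A morphism $\Theta_\tau\to\cM$ is called a \emph{filtration} of its value at
$1\in T$.

\begin{defn}[{\cite[Definition 3.3]{Od}}]
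A \emph{higher $\Theta$-stratum} of type $\tau$ is an open and closed
substack $\cZ^+\subset\Map(\Theta_\tau,\cM)$ for which evaluation at $1$ is a
closed immersion $\cZ^+\to\cM$. We identify $\cZ^+$ with its image $[Z^+/G]$.
\end{defn}

We use only the following two consequences.
\begin{enumerate}
\item[(Z1)] If one member of a connected family of filtrations lies in
$\cZ^+$, then all members do.
\item[(Z2)] A morphism to $[Z^+/G]$ lifts to $\cZ^+$, uniquely up to unique
isomorphism. In particular a point of $Z^+$ has a \emph{canonical
filtration}, to which all its automorphisms extend.
\end{enumerate}

Fix $x\in Z^+(k)$. By Lemma \ref{present}, its canonical filtration has a
presentation
\begin{equation}\label{can}
\lambda\colon T\to G,\qquad \varphi\colon U_\tau\to H,\qquad \varphi(1)=x .
\end{equation}
Put $x_0=\varphi(p_\tau)$. The maps $b\mapsto\varphi(ab)$, for $a\in U_\tau$,
form a connected family of filtrations. So by (Z1) we have $x_0\in Z^+$, and
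its canonical filtration is presented by $\lambda$ and the constant map $x_0$.

\begin{lem}[Cancellation]\label{cancel}
Let $\eta\in\tau\cap N$ and $y\in Z^+(k)$. Suppose that
$s\mapsto\lambda_\eta(s)^{-1}y$ extends to $\gamma\colon\A^1\to H$ with
$\gamma(0)=x_0$. Then $y\in Gx_0$.
\end{lem}

\begin{proof}
Since $Z^+$ is closed and $G$-stable, $(\lambda_\eta^{-1},\gamma)$ defines a
morphism $\Theta\to[Z^+/G]$. By (Z2) it lifts to $\cZ^+$, and the lift is a
morphism
\[
\Psi\colon\Theta\times\Theta_\tau\to\cM,\qquad \Psi(1,1)\simeq y .
\]
The restriction of $\Psi$ to $B\G_m\times\Theta_\tau$ is a lift to $\cZ^+$ of
$(\lambda_\eta^{-1},x_0)\colon B\G_m\to\cM$. Another lift is presented by the
constant map $x_0$ and the homomorphism
$(s,t)\mapsto\lambda_\eta(s)^{-1}\lambda(t)$. By (Z2) the two are isomorphic.

Compose $\Psi$ with $({\rm id},\eta)\colon\Theta\to\Theta\times\Theta_\tau$.
We obtain a filtration of $y$ whose restriction to $B\G_m$ is presented by
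$x_0$ and the trivial homomorphism. By Lemma \ref{present}, this filtration
is presented by a $\G_m$-invariant map $\A^1\to H$ sending $0$ to $x_0$. Such
a map is constant, so $y\simeq x_0$ in $\cM$.
\end{proof}

\section{Semistable reduction in higher rank}

\subsection{Elementary modifications}

Let $(R,\fm,v)$ be a discrete valuation $k$-algebra with residue field $k$,
uniformizer $\pi$ and fraction field $K$. Let $m\in M$ be positive on
$\sigma\setminus0$. Following \cite[Definition 3.1]{Od}, we set
\[
B=\frac{R[\sigma^\vee\cap M][X]}{(\pi-X\chi^m)},\qquad
\tST_R(\sigma,m)=\Spec B,\qquad \oST_R(\sigma,m)=[\Spec B/T],
\]
where $X$ has weight $-m$. In \emph{loc.\ cit.}\ the pair $(\sigma,m)$ is
recorded by the graph $\tau'\subset N_\R\oplus\R$ of $m|_\sigma$.

Each graded piece of $B$ is generated over $R$ by one monomial $X^a\chi^u$,
namely the one with $a$ minimal. Hence $X\mapsto\pi\chi^{-m}$ embeds $B$ in
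$R[M]$. We need three loci:
\begin{itemize}
\item $\{\chi^m\ne0\}=T\times\Spec R$, which gives an open immersion
$\Spec R\subset\oST_R(\sigma,m)$;
\item $\{X=0\}=U_\sigma$;
\item the line $V=\{\chi^u=0\text{ for all }u\neq0\}=\Spec k[X]$, written
$V(\tau')$ in \cite{Od}.
\end{itemize}
The last two meet at the origin $p_\sigma$, and $V\setminus p_\sigma$ is a
single $T$-orbit.

If $R$ is complete, Lemma \ref{present} applies to $J=(X)$. Indeed
$B_u\simeq R$, and the submodules $(J^i)_u\supset\pi^iB_u$ have zero
intersection by Krull's theorem.

\begin{defn}[cf.\ {\cite[Definition 3.4]{Od}}]\label{mod}
Let $f\colon\Spec R\to\cM$ satisfy $f(\fm)\in\cZ^+$. Let $R'$ be a finite
extension of the DVR $R$, with ramification index $e$, and let
$\sigma\subset\tau$. An \emph{extended elementary modification} of $f$ over
$R'$ is a morphism $F\colon\oST_{R'}(\sigma,m)\to\cM$ together with an
isomorphism $F|_{\Spec R'}\simeq f|_{\Spec R'}$.
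\begin{enumerate}
\item We say that $F$ \emph{exits} if it sends the generic point of $V$
outside $\cZ^+$.
\item We say that $F$ is \emph{adapted}, of \emph{level} $n\geq1$, if
$F|_{X=0}$ is isomorphic, as a filtration of $f(\fm)$, to the pullback of the
canonical filtration along the map $\Theta_\sigma\to\Theta_\tau$ induced by
$t\mapsto t^n$. Its \emph{slope} is then $\mu=em/n\in M_\Q$.
\end{enumerate}
\end{defn}

The graph of $\mu|_\sigma$ is the cone $\tau'$, measured with the valuation
of $R$ and the parametrization of the canonical filtration. The critical
value of \cite{Od} is $c=\pr{\mu}{\xi}$.

\subsection{The reduction theorem}

\begin{Thm}\label{main}
Let $\cZ^+$ be a higher $\Theta$-stratum of type $\tau$ in $\cM=[H/G]$. Let
$f\colon\Spec R\to\cM$ be a morphism which lifts to $H$, and which sends the
closed point, but not the generic point, into $\cZ^+$. There is a rational
polyhedral cone $C\subsetneq\tau$ such that the following hold for every
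irrational $\xi\in\tau$.
\begin{enumerate}
\item[(i)] \textup{(Existence)} There are a regular cone $\sigma$ with
$\xi\in\sigma\subset\tau$, and an extended elementary modification
$F\colon\oST_R(\sigma,m)\to\cM$ of $f$ which exits. If $\xi\notin C$, then
$F$ can be taken adapted.
\item[(ii)] \textup{(Canonicity)} Consider the adapted modifications of $f$,
over finite extensions of $R$, which exit and whose cones contain $\xi$. They
all have the same slope, and the same image of $V$ in $|\cM|$. In particular
$c$ is unique, and $\tau'$ is unique up to shrinking. If $\xi\in C$, there
are none.
\item[(iii)] Suppose that, for all small $\sigma\ni\xi$, the restriction to
$\Theta_\sigma$ of the canonical filtration of $f(\fm)$ lies in a higher
$\Theta$-stratum with the same image $Z^+$. \textup{(}This is automatic if
$r=1$.\textup{)} Then $\xi\notin C$.
\end{enumerate}
\end{Thm}

\begin{Rem}\label{reading}
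The definition in \cite{Od} does not mention adaptedness. Without it, (ii)
cannot hold even for tori: composing $F$ with $\chi^u\mapsto\chi^{2u}$,
$X\mapsto X$ doubles $m$. One must also allow levels $n>1$. For example, let
the coordinate $z$ of $[\A^1/\G_m]$ have weight $-1$, let $Z^+=\{0\}$ with
$\lambda={\rm id}$, and let $f$ be $z=\pi^2$. The slope is $1/2$, so $n$ is
even over every $R'$.
\end{Rem}

\begin{ex}\label{mixed}
Let $G=T=\G_m^2$ act on $H=\A^1$, with coordinate $z$ of weight $(1,-1)$, and
let $\tau=\R_{\ge0}^2$. No nonzero function on $U_\tau$ has this weight. So
the filtrations with $\lambda={\rm id}$ form a higher $\Theta$-stratum with
$Z^+=\{0\}$. Let $f$ be $z=\pi$, and suppose $\xi_1>\xi_2$. An adapted
modification pulls $z$ back to a function of weight $(n,-n)$, which is
positive on $\xi$. The weights of $k[V]$ are non-positive on $\xi$, so $V$
maps into $Z^+$. Thus $C$ cannot be omitted, and \cite[Lemma 3.8]{Od}, which
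asserts the existence of an adapted modification, needs the hypothesis
$\xi\notin C$.
\end{ex}

\begin{cor}\label{red}
In the situation of Theorem \ref{main}, there are $d\geq1$ and a morphism
$f_{\rm new}\colon\Spec R[\pi^{1/d}]\to\cM$ which is generically isomorphic
to $f$ and sends the closed point outside $\cZ^+$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{red} (assuming Theorem \ref{main})]
Take $F$ as in (i) and $\eta\in N$ interior to $\sigma$. Put
$d=\pr{m}{\eta}$, and restrict $F$ to the $R[\pi^{1/d}]$-point
$\chi^u=\pi^{\pr{u}{\eta}/d}$, $X=1$. Its generic point lies in
$T\times\Spec K$, and its closed point lies in $V\setminus p_\sigma$.
\end{proof}

Theorem \ref{intro} follows, because $G$-torsors over $k[[t]]$ are trivial.

\begin{proof}[Proof of Theorem \ref{main}]
We write $f$ also for a lift to $H$, put $x=f(\fm)\in H(k)$, and use
$\lambda,\varphi,x_0$ from \eqref{can}. The torus $T$ acts through $\lambda$.
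The completion of $R$ is $\widehat R=k[[\pi]]$. Steps 1--3 give existence,
and Step 4 gives canonicity.

\begin{Step}[Coordinates]
Let $U$ be an affine open neighbourhood of $x_0$, and let $H^\circ=G^0U$.
Since $G^0$ is irreducible, any two closed points of $H^\circ$ lie in a common
translate of $U$. So $H^\circ$ is separated. It contains every point whose
$G^0$-orbit has $x_0$ in its closure. Hence $\varphi$ and $f$ map into
$H^\circ$.

The closure in $H^\circ$ of the image of $G^0\times\Spec K$ is a
$G^0$-variety. Let $Y$ be its normalization, and $\nu\colon Y\to H^\circ$ the
resulting finite equivariant morphism. The normal locus is a dense
$G^0$-stable open set, so it contains the generic point of $f$. Thus $f$ lifts
to $Y$ by the valuative criterion. The orbit map of the lift of $x$ extends to
a lift of $\varphi$, because $U_\tau$ is normal and $\nu$ is finite. In Steps
1--3, the symbols $f,\varphi,x,x_0$ denote these lifts.

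By Sumihiro's theorem \cite[Corollary 2]{Sum}, a normal variety with a torus
action is covered by invariant affine open sets. Choose such a set
$W=\Spec A\subset Y$ containing $x_0$. Then $\varphi$ and $f$ map into $W$.
A function $a\in A$ of weight $u$ satisfies $\varphi^*a=a(x)\chi^u$, so
\begin{equation}\label{vanish}
a(x)=0\qquad\text{if }u\notin\tau^\vee .
\end{equation}
\end{Step}

\begin{Step}[The slice]
Let $O=G^0x_0\subset Y$. In the cotangent space of $O$ at $x_0$, consider the
sum of the weight spaces with weights outside $\tau^\vee$. Lift a homogeneous
basis of it to homogeneous functions $a_1,\dots,a_l\in A$ vanishing at $x_0$,
and put
\[
S=\{a_1=\dots=a_l=0\}\subset W .
\]

\begin{lem}[key lemma]\label{key}
\leavevmode
\begin{enumerate}
\item[(a)] There is $g\in G^0(\widehat R)$ with $g\equiv1\bmod\pi$ such that
$gf\in S(\widehat R)$.
\item[(b)] Let $y\in S(k)$ and $\eta\in\tau\cap N$ satisfy
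$\lim_{s\to0}\lambda_\eta(s)^{-1}y=x_0$. If $z(y)\ne0$ for some homogeneous
$z\in A$ of weight outside $\tau^\vee$, then $\nu(y)\notin Z^+$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{key}]
(a) Consider the points $w\in W$ for which $g\mapsto(a_i(gw))_i\in\A^l$ has
surjective differential at $g=1$. They form a $T$-stable open set. It contains
$x_0$ by the choice of the $a_i$, and hence it contains $x$. Moreover
$a_i(x)=0$ by \eqref{vanish}. So the equations $a_i(gf)=0$ in the unknown $g$
define a scheme which is smooth over $\widehat R$ at the point $g=1$ of its
closed fibre. Hensel's lemma gives the solution.

(b) Suppose $\nu(y)\in Z^+$. Lemma \ref{cancel} gives $\nu(y)\in G\nu(x_0)$.
Since $\nu$ is finite, the orbits $G^0y$ and $O$ have the same dimension. As
$x_0$ lies in the closure of $G^0y$, they coincide. So the curve
$\gamma\colon\A^1\to W$ extending $\lambda_\eta(s)^{-1}y$ factors through
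$S\cap O$.

By construction, the cotangent space of $S\cap O$ at $x_0$ has all its weights
in $\tau^\vee$. The same is then true of $\cO_{S\cap O,x_0}/\fm_{x_0}^i$ for
every $i$, so $z$ maps to zero in these rings. Hence $z\circ\gamma$ vanishes
to infinite order at $0$, and $z(y)=0$. This is a contradiction.
\end{proof}
\end{Step}

\begin{Step}[The Newton polygon]
Fix $g$ as in Lemma \ref{key} (a), and finitely many homogeneous generators
$z_i$ of $A$, of weights $m_i$. Put
\[
b_i=z_i(gf)\in\widehat R,\qquad v_i=v(b_i),\qquad I=\{i\mid b_i\ne0\},
\]
\[
C=\{\eta\in\tau\mid\pr{m_i}{\eta}\ge0\text{ for all }i\in I\}.
\]
If $\sigma\subset C$, then $z_i\mapsto b_i\chi^{m_i}$ defines
\begin{equation}\label{family}
U_\sigma\times\Spec\widehat R\to W .
\end{equation}
This is a family of filtrations whose special member is the restriction of the
canonical one. Since the generic point of $f$ is not in $\cZ^+$, (Z1) shows
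that $C\ne\tau$. If $\xi\in C$ is irrational, then all small $\sigma\ni\xi$
are contained in $C$, and the same argument proves (iii).

Now let $\xi\notin C$. By \eqref{vanish}, $v_i>0$ whenever
$\pr{m_i}{\xi}<0$. Among the $i\in I$ with $\pr{m_i}{\xi}<0$, choose $j$
maximizing $-\pr{m_i}{\xi}/v_i$, and set
\[
n=v_j,\qquad m=-m_j,\qquad u_i=nm_i+v_im\quad(i\in I).
\]
Then $u_j=0$, $\pr{m}{\xi}>0$, and $\pr{u_i}{\xi}\ge0$ for all $i\in I$. Since
$\xi$ is irrational, there is a regular $\sigma$ with
$\xi\in\sigma\subset\tau$ such that $m$ and all nonzero $u_i$ are positive on
$\sigma\setminus0$.

The orbit map $t\mapsto\lambda(t)^ngf$ pulls $z_i$ back to $0$ if $i\notin I$,
and otherwise to
\begin{equation}\label{newton}
b_i\chi^{nm_i}=(b_i/\pi^{v_i})\,X^{v_i}\chi^{u_i}.
\end{equation}
It therefore extends to a $\lambda^n$-equivariant morphism
$\psi\colon\tST_{\widehat R}(\sigma,m)\to S$. Modulo $X$, the function
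$\psi^*z_i$ is $z_i(x)\chi^{nm_i}$. So $\psi|_{X=0}$ is the pullback of
$\varphi$ by $t\mapsto t^n$, and $\nu\circ\psi$ presents an adapted
modification.

Let $y$ be the image of the point $X=1$ of $V$. Since $X$ has weight $-m$,
every $\eta\in N$ interior to $\sigma$ satisfies
\[
\lim_{s\to0}\lambda_{n\eta}(s)^{-1}y=\psi(p_\sigma)=x_0 .
\]
Since $u_j=0$, formula \eqref{newton} gives $z_j(y)\ne0$, and
$m_j\notin\tau^\vee$. By Lemma \ref{key} (b), the modification exits.

To return from $\widehat R$ to $R$, choose $q>\max_{i\in I}v_i$ so large that
every $nm_i+qm$ is positive on $\sigma\setminus0$. A connected affine
algebraic group over $k$ is a rational variety \cite{Che}. So $1\in G^0$ has a
neighbourhood isomorphic to an open subset of an affine space, and truncating
the coordinates of $g$ gives $g'\in G^0(R)$ with $g'\equiv g\bmod\pi^q$. Use
$g'$ in place of $g$. For $i\in I$, the valuation and leading coefficient of
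$b_i$ do not change. For $i\notin I$, the pullback of $z_i$ becomes an
$R$-multiple of $X^q\chi^{nm_i+qm}$, which vanishes on $V$ and on $\{X=0\}$.
We thus get $\tST_R(\sigma,m)\to W$ with the same restrictions to these two
loci as $\psi$. This proves (i) for $\xi\notin C$.

For $\xi\in C$, take an irrational $\xi_1\in\tau\setminus C$ and an exiting
modification $F_1$ for it, with data $(\sigma',m')$. Choose $\eta\in N$
interior to $\sigma'$, and $m''\in M$ positive on $\tau\setminus0$. Put
$\theta(u)=\pr{u}{\eta}m''$. For any regular $\sigma$ with
$\xi\in\sigma\subset\tau$, the rule $\chi^u\mapsto\chi^{\theta(u)}$,
$X\mapsto X$ defines
\[
\oST_R(\sigma,\theta(m'))\to\oST_R(\sigma',m').
\]
It is the identity on $\Spec R$ and on the line $V$. Composing it with $F_1$
completes the proof of (i).
\end{Step}

\begin{Step}[Canonicity]
We now work in $H$ again. The completion of any finite extension of $R$ embeds
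over $R$ in the valuation ring $\cO=\bigcup_dk[[\pi^{1/d}]]$. We extend $v$ to
$\cO$.

Let $F$ be an exiting adapted modification over $R'$, with data
$(\sigma,m,n,\mu)$. We may assume that $R'$ is complete, with uniformizer
$\pi'$. By Lemma \ref{present}, $F$ has a presentation $(\lambda^n,\psi)$
extending the pullback of $\varphi$ on $\{X=0\}$. Along the section
$\{1\}\times\Spec R'$ we then have $\psi=g_Ff$, with $g_F\in G^0(R')$ and
$g_F\equiv1\bmod\pi'$.

Take $\eta\in N$ interior to $\sigma$, and put $\epsilon_F=1/\pr{\mu}{\eta}$.
For rational $0<\epsilon\le\epsilon_F$, evaluate $\psi$ at the $\cO$-point
\[
\chi^u=\pi^{\epsilon\pr{u}{\eta}/n},\qquad
X=\pi'\pi^{-\epsilon\pr{m}{\eta}/n}.
\]
This shows that $\lambda_\eta(\pi^\epsilon)g_Ff$ extends to an $\cO$-point of
$H$. Its closed point is $x_0$ if $\epsilon<\epsilon_F$. If
$\epsilon=\epsilon_F$, it is a point $y_F\in\psi(V\setminus p_\sigma)$, and so
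$y_F\notin Z^+$. In both cases the $\cO$-point lies in $H^\circ$.

Let $F_1,F_2$ be two such modifications whose cones contain $\xi$, and take
$\eta$ interior to both cones. We write $g_i,\epsilon_i,y_i$ for their data,
and assume $\epsilon_1\le\epsilon_2$. Generically, the two families with
parameter $\epsilon$ differ by
\[
h_\epsilon=\lambda_\eta(\pi^\epsilon)\,h\,\lambda_\eta(\pi^\epsilon)^{-1},
\qquad h=g_2g_1^{-1}.
\]
If $\epsilon\le\epsilon_1$ and $h_\epsilon\in G^0(\cO)$, then their closed
points differ by the reduction of $h_\epsilon$, because $H^\circ$ is
separated.

We claim that $h_{\epsilon_1}\in G^0(\cO)$. This is obvious if $G$ is a torus.
In general, choose finitely many generators $\zeta_i$ of $k[G^0]$ which are
homogeneous for conjugation by $\lambda_\eta$, of weights $\kappa_i\in\Z$.
Then $\zeta_i(h_\epsilon)=\pi^{\epsilon\kappa_i}\zeta_i(h)$. Since $h$ reduces
to the fixed point $1$, we have
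\[
\epsilon_0:=\min_{\kappa_i<0}v(\zeta_i(h))/|\kappa_i|\in\Q_{>0}\cup\{\infty\},
\]
and $h_\epsilon\in G^0(\cO)$ for $0<\epsilon\le\epsilon_0$. Suppose
$\epsilon_0<\epsilon_1$. Then the reduction $\bar h$ of $h_{\epsilon_0}$ fixes
$x_0$, and $\zeta_i(\bar h)\ne0$ for some $\kappa_i<0$. But by (Z2), $\bar h$
extends to an automorphism of the canonical filtration of $x_0$. This means
that $t\mapsto\lambda(t)\bar h\lambda(t)^{-1}$ extends to $U_\tau$, which
forces $\zeta_i(\bar h)=0$ for all $\kappa_i<0$. The claim follows.

So $y_1$ is $G$-conjugate to the closed point of the second family at
$\epsilon=\epsilon_1$. That point cannot be $x_0$, because $x_0\in Z^+$. Hence
$\epsilon_1=\epsilon_2$ and $y_2\in Gy_1$. Since $\eta$ was any lattice point
interior to both cones, the slopes are equal. The image of $V$ in $|\cM|$
consists of the classes of $x_0$ and $y_1$ in both cases.

Finally let $\xi\in C$, and take $\eta$ interior also to a cone $\sigma$ with
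$\xi\in\sigma\subset C$. By \eqref{family}, the family
$\lambda_\eta(\pi^\epsilon)gf$ has closed point $x_0$ for all $\epsilon>0$.
The preceding argument, with $g_2=g$ and $\epsilon_2=\infty$, shows that $F_1$
cannot exist. This completes the proof of (ii), and of the theorem.
\end{Step}
\end{proof}

\subsection{Repetition along a stratification}

The morphism $f_{\rm new}$ we have constructed again lifts to $H$, and an open
substack of $[H/G]$ is again a quotient stack. So Corollary \ref{red} can be
applied repeatedly along a finite higher $\Theta$-stratification, as in
\cite[\S 3.3]{Od}. Each application moves the closed point to a later stratum.
After finitely many steps it reaches the stratum of the generic point.

\subsection*{Notes on earlier proofs}

\begin{enumerate}
\item The rank one theorem \cite[Theorem 6.3]{AHLH} is proved by presenting a
smooth neighbourhood of the stratum as $[\Spec A/\G_m]$ (cf.\
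\cite[Proposition 1.14]{AHHR}). That presentation rests on a local structure
theorem for stacks, \cite[Theorem 2.8]{AHLH}, which comes from Artin
algebraization for pairs \cite{AHHR}. Here it is replaced by Lemmas
\ref{cancel} and \ref{key}. The choice of an extremal ratio of valuation to
weight in Step 3 is the one made in \cite{AHLH}, with $\xi$ in place of a
cocharacter.

\item The proof in \cite{Od} treats torus quotients by compactifying,
resolving a rational map, and contracting a chain of curves. It reduces the
general case to this one by \cite[Lemma 4.4.6]{HL} and the same local
structure theorem. We take from \cite{Od} the statement, the stacks $\oST$,
and the passage to a normalized orbit closure. Formula \eqref{newton} replaces
its birational geometry.

\item The proof of \cite[Theorem 7.3.5]{BHLINK} uses the constancy and
finiteness theorems of that paper to perturb the stratification to one of rank
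one, and then applies \cite{AHLH}. The present proof uses none of these
results. Apart from basic facts on schemes and group actions, its inputs are
Hensel's lemma, Sumihiro's theorem, and the rationality of $G^0$. The last
serves only to avoid completing $R$.

\item Cutting out a slice by equivariant lifts of cotangent vectors is Luna's
device \cite{Lun}. Using a slice to fix the choice of coordinates before
rescaling is the idea of the Tschirnhaus transformation.

\item The theorems of \cite{AHLH} and \cite{BHLINK} also cover stacks which
are not global quotients, over more general bases. We make no claim in that
generality. Our hypotheses are those of \cite{Od}.
\end{enumerate}

\begin{thebibliography}{BHLINK}

\bibitem[AHHR]{AHHR}
J.~Alper, J.~Hall, D.~Halpern-Leistner, D.~Rydh,
\emph{Artin algebraization for pairs with applications to the local structure
of stacks and Ferrand pushouts}, Forum Math.\ Sigma \textbf{12} (2024);
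arXiv:2205.08623.

\bibitem[AHLH]{AHLH}
J.~Alper, D.~Halpern-Leistner, J.~Heinloth,
\emph{Existence of moduli spaces for algebraic stacks},
Invent.\ Math.\ \textbf{234} (2023), 949--1038; arXiv:1812.01128.

\bibitem[BHLINK]{BHLINK}
C.~Bu, D.~Halpern-Leistner, A.~Ib\'a\~nez N\'u\~nez, T.~Kinjo,
\emph{Intrinsic Donaldson--Thomas theory I. Component lattices of stacks},
arXiv:2502.13892.

\bibitem[Che]{Che}
C.~Chevalley, \emph{On algebraic group varieties},
J.\ Math.\ Soc.\ Japan \textbf{6} (1954), 303--324.

\bibitem[HL]{HL}
D.~Halpern-Leistner, \emph{On the structure of instability in moduli theory},
arXiv:1411.0627.

\bibitem[Hei]{Hei}
J.~Heinloth, \emph{Hilbert--Mumford stability on algebraic stacks and
applications to $\mathcal G$-bundles on curves},
\'Epijournal G\'eom.\ Alg\'ebrique \textbf{1} (2017).

\bibitem[Lan]{Lan}
S.~G.~Langton, \emph{Valuative criteria for families of vector bundles on
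algebraic varieties}, Ann.\ of Math.\ \textbf{101} (1975), 88--110.

\bibitem[Lun]{Lun}
D.~Luna, \emph{Slices \'etales},
Bull.\ Soc.\ Math.\ France, M\'em.\ \textbf{33} (1973), 81--105.

\bibitem[Od]{Od}
Y.~Odaka, \emph{Stability theory over toroidal or Novikov-type base and
canonical modifications}, arXiv:2406.02489. Our numbering follows the revised
version in which the main theorem is Theorem 3.5.

\bibitem[Sum]{Sum}
H.~Sumihiro, \emph{Equivariant completion},
J.\ Math.\ Kyoto Univ.\ \textbf{14} (1974), 1--28.

\end{thebibliography}

\end{document}
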